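# A short proof of Orevkov's inequalities for curves of odd degree with a deep nest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov estimated the number of jumps of a real algebraic curve of odd degree with a deep nest. We prove his inequalities by linear algebra, using one quadratic form on a space of polygons and the eigenvalues of the operator $z_l\mapsto z_{l-1}+z_{l+1}$. No link invariants are used. We also correct a constant in the original statement and remove one of its hypotheses.

## 1. Introduction and statement of the results

In this paper we give an elementary proof of Theorem 1.1 of [5] (all references are to the arXiv version).

Let $\pi_n:\Sigma_n\to\mathbf P^1$, $n\ge1$, be the Hirzebruch surface with negative section $E_n$, and let $m=2k+1\ge3$. We consider real algebraic curves $A\subset\Sigma_n$ with the following properties:

1. $A$ is nonsingular;
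2. $A$ has bidegree $(m,0)$, that is, it misses $E_n$ and has degree $m$ over $\mathbf P^1$;
3. some union $A_0$ of components of $\mathbf RA$ is a smooth $(m-2)$-sheeted covering of $\mathbf{RP}^1$;
4. the other components, called *ovals*, are mapped to $\mathbf{RP}^1$ with degree zero.

For $n=1$, such curves come from plane curves of degree $m$ with a nest of depth $k-1$, by blowing up a point inside the nest. The number of components of $A_0$ is $\kappa+1$, where
$$\kappa=k-1\ \text{ for odd }n,\qquad \kappa=2(k-1)\ \text{ for even }n .$$
Fix a component $\mathcal J$ of $A_0$ which is a section of $\pi_n$; it is unique for odd $n$. An oval is *even* or *odd* according to the number of sheets of $A_0$ lying strictly between it and $\mathcal J$ in $\mathbf R\Sigma_n\setminus E_n$.

The ovals have disjoint projections, so they are cyclically ordered. A *jump* is a passage from an oval to the next one at which the side of $\mathcal J$ changes. The number of jumps has the parity of $n$. The genus of $A$ is $g=k(mn-2)$, and $A$ is an $(M-r)$-curve if $\mathbf RA$ has $g+1-r$ components. Put $\chi(n)=\operatorname{Re}i^{\,n-1}$ and
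$$\varepsilon_{n,k}=\frac{1+(-1)^k}2\,\chi(n),\qquad \varepsilon'_{n,k}=\frac{1-3(-1)^k}2\,\chi(n).$$

**Theorem 1.1** (Orevkov). *Let $A$ be an $(M-r)$-curve with properties 1–4, where $k=1$ if $4\mid n$. Suppose that it has $\lambda=\lambda_{\rm odd}+\lambda_{\rm even}$ ovals and $J$ jumps, with $\lambda>J>0$. Then*
$$|nk^2-2k-\kappa+\varepsilon_{n,k}-r-J|\le r+2\lambda_{\rm odd}+\kappa,\tag{1}$$
$$|nk^2-2k-\kappa+\varepsilon'_{n,k}-r-J|\le r+2\lambda_{\rm even}+\kappa.\tag{2}$$

The proof is in Section 6, where we also show that the condition "$k=1$ if $4\mid n$" can be dropped.

**Remark 1.2.** In [5] the left-hand sides are printed with $3k-1$ in place of $2k+\kappa$. These numbers agree when $n$ is odd or $k=1$.

In the remaining case, $n\equiv2\pmod4$ and $k\ge2$, the printed constant is a slip. The proof in [5; §9] uses the signature $-nk(k+1)+\lambda-J$, and for even $n$ one has $\lambda=nkm-4k+2-r$. It therefore yields the constant $4k-2=2k+\kappa$. The printed right-hand sides do correspond to this value of $\lambda$. Thus (1) and (2) are exactly what is proved in [5].

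In this case the printed upper bounds for $J$ follow from (1) and (2). The printed lower bounds are larger than ours by $k-1$. They are not established in [5], and we do not prove them.

The original proof applies the Murasugi–Tristram inequality to the braid of $A$. It finds the signature by induction, using splice diagrams, skein relations, a lemma on cablings and a calculus of cyclically symmetric polynomials. We instead attach a quadratic form to a factorization of $\Delta^n$ into half-twists. Its inertia indices do not depend on the factorization, and restricting it to the subspace given by the ovals proves the theorem.

The factorization is due to Orevkov [4] and rests on Rudolph's quasipositivity [8]. We take from [5] the idea of comparing $A$ with a model in which all ovals have the same parity. Cyclic tridiagonal matrices also appear there. Our form is a version of the intersection form of a Lefschetz fibration, written as a discrete symplectic action (cf. [7]). Other ways to compute such signatures from the symplectic representation are given in [2, 3, 6]. The splitting into planes in Section 5 is a classical device for Coxeter elements [9].

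## 2. The braid of the curve

Choose affine coordinates $(x,y)$ such that the fiber $x=\infty$ passes between the two ovals of a jump. Then $A$ has an equation $y^m+a_1(x)y^{m-1}+\dots+a_m(x)=0$ with $\deg a_j\le nj$. The sheets of $A_0$ cut $\mathbf R^2$ into $2k$ *strips*, which we number from bottom to top. Number the ovals from right to left, and let the $a$-th oval lie in strip $j_a$.

Let $\sigma_1,\dots,\sigma_{2k}$ be the standard generators of the braid group $B_m$. Their conjugates are called *half-twists*. Put
$$\Delta=(\sigma_1\cdots\sigma_{2k})\cdots(\sigma_1\sigma_2)\sigma_1,\qquad b_j=(\sigma_1\cdots\sigma_{j-1})(\sigma_{2k}\cdots\sigma_{j+1}),\qquad h_j=b_j\sigma_jb_j^{-1}.$$

**Lemma 2.1.** *There are half-twists $f_1,\dots,f_e$, where $e=nkm-\lambda=2k+\kappa+r$, such that*
$$\Delta^n=h_{j_1}\cdots h_{j_\lambda}\,f_1\cdots f_e.\tag{3}$$

*Proof.* After a small real perturbation, all roots of the discriminant in $y$ are simple.

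Let $U$ be the set of configurations with $m-2$ real points and one point in each open half-plane. It is contractible, so paths with ends in $U$ define braids. To read them, take a base configuration in which the lower point is leftmost and the upper point is rightmost. Then $b_j$ brings these two points together in the $j$-th real interval, and $h_j$ exchanges them there counterclockwise.

Let $x$ run along the real axis from $-R$ to $R$, with $R$ large, passing just above the real roots of the discriminant. Away from the ovals, the roots in $y$ stay in $U$. Near an oval lying over $[x',x'']$, the difference of the two roots outside $A_0$ is a positive function times $\sqrt{(x-x')(x''-x)}$. It turns by $-\pi/2$ at each end, so the $a$-th oval contributes $h_{j_a}^{-1}$.

Return to $-R$ along the upper semicircle. There the numbers $y/x^n$ stay close to a configuration in $U$, so this arc contributes the rotation by $n\pi$, which is $\Delta^n$. The whole loop thus has the braid $h_{j_\lambda}^{-1}\cdots h_{j_1}^{-1}\Delta^n$. This braid is also a product of half-twists, one for each enclosed root of the discriminant, which gives (3). Exponent sums give $\lambda+e=nkm$, and $\lambda=g-r-\kappa$. ∎

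Let $V$ be the real space with basis $c_1,\dots,c_{2k}$ and the skew form given by $\langle c_l,c_{l+1}\rangle=1$ and $\langle c_j,c_l\rangle=0$ for $|j-l|>1$. The group $B_m$ acts on $V$ on the right, preserving the form:
$$\xi\sigma_l=\xi+\langle c_l,\xi\rangle c_l .$$
A half-twist $b\sigma_lb^{-1}$ acts by $\xi\mapsto\xi+\langle v,\xi\rangle v$, where $v=c_lb^{-1}$. We call $v$ its *vector*; it is determined up to sign. The vector of $h_j$ is
$$v_j=c_jb_j^{-1}=\sum_{l<j}(-1)^{j-l}c_l+\sum_{l\ge j}c_l .$$

**Lemma 2.2.** *a) The vectors $v_1,\dots,v_{2k}$ form a basis of $V$.*

*b) If $j<l$, then $\langle v_j,v_l\rangle=1-(-1)^{j+l}$.*

*c) $c_l\Delta=(-1)^lc_{m-l}$ and $v_j\Delta=(-1)^jv_{m-j}$. In particular, $\Delta^2$ acts as $-1$.*

*Proof.* a) We have $v_1=\sum_l c_l$ and $v_j+v_{j+1}=2\sum_{l>j}c_l$.

b) This follows from $\langle c_p,v_l\rangle=2[p=l]+(-1)^l[p=1]-[p=2k]$, where a bracket is $1$ if the condition holds and $0$ otherwise.

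c) Conjugation by $\Delta$ takes $\sigma_l$ to $\sigma_{m-l}$, so $c_l\Delta=\pm c_{m-l}$. The signs alternate because the form is preserved. Since $c_l\sigma_1\cdots\sigma_l=c_{l-1}$ for $l\ge2$, we have $c_{2k}\Delta=c_1$, which fixes the signs. The formula for $v_j\Delta$ follows by substitution. ∎

## 3. Polygons and their quadratic form

Consider a real vector space with a skew form, an automorphism $D$ preserving the form, vectors $w_1,\dots,w_N$ and signs $\eta_1,\dots,\eta_N$. A *polygon* consists of a vector $\xi_0$ and real numbers $x_1,\dots,x_N$ such that the vertices
$$\xi_a=\xi_{a-1}+x_aw_a$$
satisfy $\xi_N=\xi_0D$. Polygons form a vector space, on which we define
$$Q=\sum_{a=1}^N\big(\eta_ax_a^2+\langle\xi_{a-1},\xi_a\rangle\big).$$
Replacing $w_a$ by $-w_a$ gives an isomorphic form. We write $\operatorname{ind}_\pm$ for the positive and negative inertia indices.

On $V$, we always take $D$ to be the action of $\Delta^n$. A word $W$ whose letters are half-twists with exponents $\pm1$ defines a form $Q_W$: the $w_a$ are the vectors of the half-twists, and the $\eta_a$ are the exponents. Call $W$ *full* if its vectors and the image of $D-1$ together span $V$. A full word of length $N$ has an $N$-dimensional space of polygons. If $4\nmid n$, then $D=-1$ or $D^2=-1$, so $D-1$ is invertible and every word is full.

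**Lemma 3.1.** *The indices of $Q_W$ are the same for all full factorizations $W$ of $\Delta^n$ into half-twists.*

*Proof.* We use two moves and their inverses.

(i) *Replace $f^\eta h^\theta$ by $h^\theta(h^{-\theta}fh^\theta)^\eta$.* Let $v,u$ be the vectors of $f,h$, and put $\omega=\langle v,u\rangle$. The new half-twist has the vector $v'=v-\theta\omega u$. Replace the consecutive edges $xv,\ yu$ of a polygon by $y'u,\ xv'$, where $y'=y+\theta\omega x$. The sum of the two edges is unchanged. So is $Q$, because
$$\theta y'^2+\eta x^2-\omega xy'=\eta x^2+\theta y^2+\omega xy .$$

(ii) *Insert $h^\theta h^{-\theta}$ into a full word.* The new edges $xu,\ yu$, starting at a vertex $\xi$, contribute $\theta(x^2-y^2)+(x+y)\langle\xi,u\rangle$ to $Q$. Let $\gamma$ be the polygon with $x=1$, $y=-1$ and all other coordinates zero. It is isotropic, and $\gamma^\perp=\{x+y=0\}$. This subspace is proper, since the dimension has grown by two. The quotient $\gamma^\perp/\mathbf R\gamma$ is the old space with the old form. Hence the move adds a hyperbolic plane, and the signature and nullity do not change.

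These moves convert the single letter $(h^{-\theta}fh^\theta)^\eta$ into the three letters $h^{-\theta}f^\eta h^\theta$. So they convert any word into a word in the $\sigma_l^{\pm1}$. They also realize the defining relations
$$\sigma_l^{-1}\sigma_j\sigma_l=\sigma_j\quad(|j-l|>1),\qquad \sigma_l^{-1}\sigma_{l+1}\sigma_l=\sigma_{l+1}\sigma_l\sigma_{l+1}^{-1},$$
because both sides of each relation reduce to the same single letter. Thus any two words for the same braid are connected by moves.

To keep all intermediate words full, first append $\sigma_1\sigma_1^{-1}\cdots\sigma_{2k}\sigma_{2k}^{-1}$ to both factorizations and leave this tail untouched. The two forms therefore have the same signature and nullity. They also have the same dimension $nkm$. ∎

## 4. Polygons in the plane

In this section the space is $\mathbf C$ with the form $\langle\xi,\xi'\rangle=\mu\operatorname{Im}(\bar\xi\xi')$, where $\mu>0$. The map $D$ is multiplication by $i^d$, and all signs $\eta_a$ are $+1$. The sequence $w_1,\dots,w_N$ consists of $L$ blocks of lengths $\alpha_1,\dots,\alpha_L\ge1$, filled alternately with $1$'s and with $i$'s, starting with either. We assume that $L\equiv d\pmod 2$. Put $\delta=1$ if $4\mid d$ and $\delta=0$ otherwise, and put
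$$\nu=\tfrac12\big(L-\chi(d)\big).$$

Let $Z$ be the $L$-dimensional space of real sequences $(z_l)_{l\in\mathbf Z}$ with $z_{l+L}=i^{d-L}z_l$. The operator $(Pz)_l=z_{l-1}+z_{l+1}$ on $Z$ is self-adjoint for the scalar product $(z,z')=\sum_{l=1}^Lz_lz'_l$.

**Lemma 4.1.** *a) $Q$ is the direct sum of a positive definite form of rank $N-L$ and the form*
$$F(z)=\sum_{l=1}^L\frac{(Pz)_l^2}{\alpha_l}+\mu\,(z,Pz),\qquad z\in Z .$$

*b) The eigenvalues of $P$ are $2\sin(\pi p/2L)$, where $-2L<p\le2L$ and $p\equiv d\pmod4$. Among them, $\nu-\delta$ are negative, $2\delta$ are zero, and $L-\nu-\delta$ are positive.*

*Proof.* a) After changing signs of the $w_a$, and rotating the plane by $i$ if necessary, the $l$-th block consists of copies of $i^l$. Let $\zeta_0,\dots,\zeta_L$ be the vertices which delimit the blocks. The conditions $\zeta_l-\zeta_{l-1}\in\mathbf Ri^l$ and $\zeta_L=i^d\zeta_0$ say exactly that
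$$\zeta_l=i^l(z_{l+1}-iz_l)$$
for a unique $z\in Z$. Then
$$\zeta_l-\zeta_{l-1}=(Pz)_l\,i^l,\qquad \langle\zeta_{l-1},i^l\rangle=\mu z_l .\tag{4}$$
So the $x_a$ of the $l$-th block have sum $(Pz)_l$, and this block contributes $\sum x_a^2+\mu z_l(Pz)_l$ to $Q$. Finally, $\sum x_a^2$ equals $(Pz)_l^2/\alpha_l$ plus the sum of the squared deviations of these $x_a$ from their mean.

b) The sequences $z_l=(-i)^l\exp(\pi ipl/2L)$ form an eigenbasis of $Z\otimes\mathbf C$. The negative eigenvalues correspond to $-2L<p<0$, and the zero eigenvalues to $p=0$ and $p=2L$. Counting these $p$ for each residue of $d$ gives the result. ∎

**Corollary 4.2.** *If $\mu=2$ and $N>L$, then $\operatorname{ind}_-Q\ge\nu-\delta$ and $\operatorname{ind}_+Q\ge N-\nu-\delta$.*

*Proof.* The form $F$ is positive definite on the sum of the positive eigenspaces of $P$. This gives the second inequality.

The eigenvalues of $P$ are at least $-2$. Hence, on the sum of the negative eigenspaces,
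$$F(z)\le\big(z,(P^2+2P)z\big)\le0 .$$
Suppose that $F(z)=0$ there. Then $Pz=-2z$, and $(Pz)_l=0$ whenever $\alpha_l>1$. Such an $l$ exists because $N>L$. A bounded solution of $Pz=-2z$ has the form $z_l=(-1)^lz_0$, so $z=0$. ∎

## 5. Computation of the indices for $\Delta^n$

From now on $\delta=1$ if $4\mid n$ and $\delta=0$ otherwise. Put
$$\nu_0=\frac{nk^2}2+\frac{1-(-1)^k}4\,\chi(n).$$

**Proposition 5.1.** *For every full factorization $W$ of $\Delta^n$ into half-twists,*
$$\operatorname{ind}_-Q_W=\nu_0-k-k\delta,\qquad \operatorname{ind}_+Q_W=nkm-\nu_0-k-k\delta .$$

*Proof.* Put $S=\sigma_1\sigma_3\cdots\sigma_{2k-1}$ and $T=\sigma_2\sigma_4\cdots\sigma_{2k}$. It is classical that $\Delta=STS\cdots S=TST\cdots T$, with $m$ factors in each product [1; §5]. By Lemma 3.1, we may take $W=STST\cdots$ with $L=mn$ factors.

Let $V_1$ and $V_2$ be the isotropic subspaces spanned by the $c_l$ with odd and with even $l$. Give $V$ the Euclidean norm for which the $c_l$ are orthonormal. A factor $S$ moves a vertex $\xi$ by an arbitrary vector $X\in V_1$ and contributes $|X|^2+\langle\xi,X\rangle$ to $Q_W$. The same holds for $T$ and $V_2$. So the $c_l$ may be replaced by any orthonormal bases of $V_1$ and $V_2$, both in $Q_W$ and in the formulas for the action of $S$ and $T$.

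The tridiagonal matrix $(\langle c_j,c_l\rangle)$ has the eigenvalues $\pm i\mu_q$, where
$$\mu_q=2\sin(\pi q/2m),\qquad q=1,3,\dots,2k-1 .$$
By the singular value decomposition, $V_1$ and $V_2$ have orthonormal bases $u_q$ and $u'_q$ such that $\langle u_q,u'_q\rangle=\mu_q$ and all other pairings vanish. Identify the plane spanned by $u_q,u'_q$ with $\mathbf C$ by $u_q=1$, $u'_q=i$. It is invariant under $S$ and $T$, hence under $\Delta$. By Lemma 2.2c, $\Delta$ is a Euclidean isometry with square $-1$, so it acts on this plane as $\pm i$.

Thus $Q_W$ is the direct sum of $k$ forms of Section 4, with $\mu=\mu_q$, $d=\pm n$ and all $\alpha_l=1$. By Lemma 4.1a, the $q$-th summand is $\big(z,(P^2+\mu_qP)z\big)$.

The successive images of a nonzero vector of the plane under $S,T,S,\dots$ form a polygon, because their product is $\Delta^n$. For this polygon, (4) gives $Pz=-\mu_qz$. So $-\mu_q$ is an eigenvalue of $P$. In Lemma 4.1b this eigenvalue corresponds to $p=-qn$ or $p=qn-2L$, and these two numbers are congruent modulo $4$. It follows that $d\equiv-qn\pmod4$, that $-\mu_q$ is a double eigenvalue, and that exactly $\frac12(L-qn)+1$ eigenvalues are $\le-\mu_q$.

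The $q$-th summand therefore has nullity $2+2\delta$. Its negative index is the number of eigenvalues in $(-\mu_q,0)$, namely
$$\frac{L-\chi(-qn)}2-\delta-\frac{L-qn}2-1=\frac{qn+\chi(q)\chi(n)}2-1-\delta .$$
Now sum over $q$, using $\sum q=k^2$ and $\sum\chi(q)=\frac12(1-(-1)^k)$. ∎

## 6. Proof of Theorem 1.1

Let $W$ be the factorization (3). It is full: this is automatic if $4\nmid n$, and otherwise $k=1$ and $J\ge2$, so both $v_1$ and $v_2$ occur among its vectors.

Let $\mathcal J$ separate the strips $s$ and $s+1$. For odd $n$ we have $s=k$. To prove (1), put $t=0$ and $\beta=\lambda_{\rm odd}$. To prove (2), put $t=1$ and $\beta=\lambda_{\rm even}$. Call the strip $j$ *good* if
$$j\le s,\ \ j\equiv s+t\pmod 2,\qquad\text{or}\qquad j>s,\ \ j\equiv s+t+1\pmod 2 .$$
Exactly $\beta$ ovals lie outside the good strips.

Let $V'$ be the span of the $v_j$ with good $j$. Using Lemma 2.2a, define a linear map $\varphi:V'\to\mathbf C$ by $\varphi(v_j)=1$ for $j\le s$ and $\varphi(v_j)=i$ for $j>s$. By Lemma 2.2b, it preserves the skew forms if we take $\mu=2$. Moreover, $V'$ is invariant under $D$, and
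$$\varphi(\xi D)=i^d\varphi(\xi),\qquad\text{where } d=(-1)^{k+t}n .$$
Indeed, for even $n$ both $D$ and $i^d$ equal $(-1)^{n/2}$. For odd $n$, the map $j\mapsto m-j$ exchanges the good strips on the two sides of $\mathcal J$, and Lemma 2.2c gives $\varphi(v_j\Delta)=(-1)^{k+t}\,i\,\varphi(v_j)$.

Let $Q'$ be the form of Section 4 with these $\mu$ and $d$ and with the sequence $w_1,\dots,w_\lambda$, where $w_a=1$ if $j_a\le s$ and $w_a=i$ otherwise. Since the fiber $x=\infty$ was chosen at a jump, this sequence has $L=J$ blocks. Let $Y$ be the space of those plane polygons for which $x_a=0$ whenever the strip $j_a$ is not good. Its codimension is at most $\beta$.

We lift each polygon of $Y$ to a polygon of $W$. Keep the numbers $x_1,\dots,x_\lambda$ and put $x_a=0$ for $a>\lambda$. The sum of the edges is then $u=\sum x_av_{j_a}\in V'$.

- If $4\nmid n$, start at $\xi_0=u(D-1)^{-1}\in V'$. Since $i^d\ne1$, the map $\varphi$ takes the lifted vertices to the given ones.
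- If $4\mid n$, then $\varphi(u)=0$. Since $k=1$, the map $\varphi$ is injective, so $u=0$, and we start at $\xi_0=0$. Then $\varphi$ takes the lifted polygon to a translate of the given closed polygon, and translation does not change $Q'$.

In both cases the lifting is linear and carries $Q'|_Y$ to $Q_W$. Hence
$$\operatorname{ind}_\pm Q'-\beta\le\operatorname{ind}_\pm Q_W .\tag{5}$$
Substitute Corollary 4.2 and Proposition 5.1 into (5), noting that $k\delta=\delta$ and $nkm=\lambda+e$. We obtain
$$\nu-\beta\le\nu_0-k,\qquad \lambda-\nu-\beta\le\lambda+e-\nu_0-k ,$$
that is,
$$|2(\nu_0-\nu)-e|\le e-2k+2\beta .$$
Here $e=2k+\kappa+r$ and
$$2(\nu_0-\nu)=nk^2-J+\Big(\frac{1-(-1)^k}2+(-1)^{k+t}\Big)\chi(n).$$
The last term is $\varepsilon_{n,k}$ for $t=0$ and $\varepsilon'_{n,k}$ for $t=1$. This proves (1) and (2). ∎

**Proposition 6.1.** *The inequalities (1) and (2) also hold when $4\mid n$ and $k>1$.*

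*Proof.* We used $k=1$ for the fullness of $W$, for the lifting, and in the equality $k\delta=\delta$.

The transpositions of the letters of (3) generate a transitive group. Otherwise, some component of the part of $A$ over the upper half-plane would be bounded only by circles of $A_0$. Its closure and the conjugate of that closure would form a proper connected component of $A$, whereas $A$ is connected.

Send each $c_l$ to the indicator function of $\{l,l+1\}$ in $\mathbf F_2^m$. This map is equivariant on the lattice spanned by the $c_l$, so it sends the vector of a half-twist to the indicator function of the pair which that half-twist exchanges. By transitivity, the images of the vectors of $W$ span a space of dimension $2k$. Hence these vectors span $V$, and $W$ is full.

There are at most $k+1$ good strips, and at most $k$ if they all lie on one side of $\mathcal J$. So $\dim\ker\varphi\le k-1$. The lifting is defined on the subspace $\{u=0\}$ of $Y$, which has codimension at most $k-1$ because $u\in\ker\varphi$. Thus the left-hand side of (5) decreases by $k-1$. This loss is exactly compensated by $k\delta-\delta=k-1$, and the rest of the proof is unchanged. ∎
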